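\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof that Matroids are Equitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the equitability theorem of Akrami, Liu, Raj, and V\'egh: whenever the ground set of a matroid splits into $k$ bases, the bases can be chosen, in polynomial time, to share a prescribed subset as evenly as possible. We also recover their stronger exchange theorem, which underlies the extensions to two sets and to weights. The proof is a greedy sequence of symmetric exchanges followed by one application of the matroid partition theorem, whose hypothesis is checked by counting.
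\end{abstract}

\section{Introduction}
Let $\M=(E,\I)$ be a matroid whose ground set is the union of two disjoint bases. It is called \emph{equitable} if, for every $S\subseteq E$, these two bases can be chosen so that each contains at least $\lfloor |S|/2\rfloor$ elements of $S$.

Fekete and Szab\'o \cite{FS} established this property for graphic and for weakly base orderable matroids, and asked whether it always holds. Akrami, Liu, Raj, and V\'egh \cite{ALRV} proved that it does. Our contribution is a simpler proof of their theorem in its full form, for any number of bases and with the algorithmic guarantee.

\begin{theorem}[\cite{ALRV}]\label{thm:main}
Suppose that the ground set of a matroid $\M=(E,\I)$ is the union of $k\ge1$ disjoint bases. For every $S\subseteq E$, one can partition $E$ into bases $B_1,\ldots,B_k$ with
\[
\left\lfloor \frac{|S|}{k}\right\rfloor\le |B_i\cap S|\le\left\lceil \frac{|S|}{k}\right\rceil\qquad\text{for all } i\in[k]\,,
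\]
and such a partition is computable in polynomial time.
\end{theorem}

Following \cite{ALRV}, we reach this partition by exchanges between two bases at a time, each of which moves exactly one element outside $S$.

\begin{definition}[\cite{ALRV}]
Given disjoint bases $B_1$ and $B_2$, a set $U\subseteq B_1\cup B_2$ is \emph{exchangeable} if the symmetric differences $B_1\Delta U$ and $B_2\Delta U$ are bases. It is \emph{$(t,S)$-exchangeable} if, in addition, $U\setminus S=\{t\}$.
\end{definition}

The substance of Theorem~\ref{thm:main} lies in the next statement, \cite[Theorem~1.4]{ALRV}, and this is where our argument is new.

\begin{restatable}{theorem}{exchangethm}\label{thm:exchange}
Suppose that two disjoint bases $B_1,B_2$ of a matroid $\M=(E,\I)$ and a set $S\subseteq E$ satisfy $|B_1\cap S|<|B_2\cap S|$. Then $B_1$ and $B_2$ have a $(t,S)$-exchangeable set with $t\in B_1\setminus S$, and one is computable in polynomial time.
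\end{restatable}

\subsection{Applications}
In \cite{ALRV}, these two theorems lead to nearly equitable partitions for two sets, and to matroid constrained allocations with envy-freeness or maximin share guarantees. B\'erczi, Liu, Reis, and Tarnawski \cite{BLRT} use Theorem~\ref{thm:exchange} to prove weighted equitability, and to find allocations that are envy-free up to one good for all identical additive valuations. These derivations need only the statements above, so our proof can replace the original one in each of them.

\subsection{Related literature}
\paragraph{Proofs of equitability.}
As far as we know, the argument in \cite{ALRV} has been the only route to Theorem~\ref{thm:main} for arbitrary matroids. Both proofs of the weighted theorem in \cite{BLRT} take Theorem~\ref{thm:exchange} as an input. Different proofs are available for regular matroids, by B\'erczi, M\'atrav\"olgyi, and Schwarcz \cite{BMS}, and more generally for matroids representable in characteristic zero, by Oki and Schwarcz \cite{OS}.

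\paragraph{Basis exchange sequences.}
Greene and Magnanti \cite{GM} conjectured that, for disjoint bases $B_1$ and $B_2$, every subset of $B_2$ can be traded for a subset of $B_1$ one pair at a time, with both sides remaining bases throughout. Trading all of $B_2$ is Gabow's conjecture \cite{Gabow}, which is also open. We use only an easy relaxation, in which the swaps accumulate on one side and are performed separately on the other. This construction is not ours. It is a familiar way of deriving Brualdi's bijective exchange property from his symmetric one \cite{Brualdi}; see \cite{Brylawski,GM} for early work on serial exchanges.

\paragraph{Exchanges from matroid partition.}
The idea of deducing an exchange property from the matroid partition or intersection theorem goes back to the proofs by Woodall \cite{Woodall} and McDiarmid \cite{McDiarmid} of the multiple exchange property \cite{Brylawski,Greene}. Oki and Schwarcz \cite{OS} develop it further using weighted matroid intersection. Our Lemma~\ref{lem:key} is another argument of this kind.

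\subsection{Overview of techniques}
The conjecture of Greene and Magnanti would give Theorem~\ref{thm:exchange} at once: trade the elements of $B_2\cap S$ one by one, and stop at the first partner $t$ outside $S$. Such a partner appears because $B_1$ has too few elements of $S$. Our observation is that the easy relaxation is enough. We do not require the elements collected up to $t$ to form an exchangeable set, only to contain one through $t$. The matroid partition theorem reduces this to a rank inequality, and the bases already constructed contain independent sets that certify the inequality.

For comparison, the proof in \cite{ALRV} works in the exchange graph of $B_1$ and $B_2$. It selects an unbalanced strongly connected component of the subgraph on $S$, and proves two claims about closures to obtain a cycle through a suitable $t$. It then analyses the chords of a shortest such cycle in order to invoke the unique perfect matching criterion for independence. Here the pigeonhole principle takes the place of the component and the two claims, and a count in two cases takes the place of the cycle analysis.

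We use the partition theorem instead of the matching criterion. Its proof is one paragraph of submodularity, included in Appendix~\ref{sec:classical}, so the existence proof is self-contained and involves no graph at any stage. The only algorithmic subroutine is matroid partition, which is needed in any case to find an initial partition into bases.

\section{Preliminaries}
We write $[k]=\{1,\ldots,k\}$, and $X+e$ and $X-e$ for adding and removing a single element. The rank function of $\M=(E,\I)$ is denoted by $r$. In algorithmic statements, $\M$ is given by an independence oracle. We need two classical results; see also \cite[Chapters 39 and 42]{Schrijver}.

\begin{lemma}[Symmetric exchange \cite{Brualdi}]\label{lem:sym}
If $B$ and $D$ are bases and $y\in D\setminus B$, then some $x\in B\setminus D$ makes both $B-x+y$ and $D-y+x$ bases.
\end{lemma}

\begin{theorem}[Matroid partition \cite{Edmonds,EF}]\label{thm:partition}
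Let $A_1,A_2,W\subseteq E$ be pairwise disjoint, and suppose that
\begin{equation}\label{eq:rank}
r(A_1\cup Z)+r(A_2\cup Z)\ge |A_1|+|A_2|+|Z|\qquad\text{for all } Z\subseteq W\,.
\end{equation}
Then $W$ can be partitioned into $W_1$ and $W_2$ so that $A_1\cup W_1$ and $A_2\cup W_2$ are independent.
\end{theorem}

Given matroids $\M_1,\ldots,\M_k$ on a common ground set, the \emph{matroid partition algorithm} finds in polynomial time a partition whose $i$th part is independent in $\M_i$, whenever there is one \cite[Chapter~42]{Schrijver}. Applied to the contractions $\M/A_1$ and $\M/A_2$ restricted to $W$, it finds the sets $W_1$ and $W_2$ above.

\section{Proof of the Equitability Theorem}
Section~\ref{sec:onesided} gives a sufficient condition for a set to contain an exchangeable set through a given element. In Section~\ref{sec:finding} we meet this condition greedily and deduce both theorems.

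\subsection{One-Sided Exchanges and Exchangeable Sets}\label{sec:onesided}

\begin{lemma}\label{lem:key}
Let $B_1,B_2$ be disjoint bases, and let $X=\{x_1,\ldots,x_m\}\subseteq B_1$ and $Y=\{y_1,\ldots,y_m\}\subseteq B_2$ be $m$-element sets such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:single} $B_1-x_j+y_j$ is a basis for each $j\in[m]$, and
\item\label{it:all} $(B_2\setminus Y)\cup X$ is a basis.
\end{enumerate}
Then every $t\in X$ belongs to an exchangeable set $U\subseteq X\cup Y$.
\end{lemma}

\begin{proof}
We send $t$ to the second basis and leave the rest of $X\cup Y$ undecided. That is, we partition $B_1\cup B_2$ into
\[
A_1=B_1\setminus X\,,\qquad A_2=(B_2\setminus Y)+t\,,\qquad W=(X-t)\cup Y\,.
\]
To check \eqref{eq:rank}, take $Z\subseteq W$ and put $P=Z\cap X$ and $Q=Z\cap Y$. It suffices to exhibit independent subsets of $A_1\cup Z$ and of $A_2\cup Z$ with total size at least $|A_1|+|A_2|+|P|+|Q|$.

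\smallskip\noindent\textbf{Case 1: $|P|\ge|Q|$.} Take
\[
A_1\cup P\subseteq B_1\qquad\text{and}\qquad A_2\cup P\subseteq (B_2\setminus Y)\cup X\,.
\]
These sets are independent by \ref{it:all}, and their total size is $|A_1|+|A_2|+2|P|$.

\smallskip\noindent\textbf{Case 2: $|P|<|Q|$.} Some index $j$ has $y_j\in Q$ and $x_j\notin P$. Take
\[
(A_1\cup P)+y_j\subseteq B_1-x_j+y_j\qquad\text{and}\qquad (A_2-t)\cup Q\subseteq B_2\,.
\]
These sets are independent by \ref{it:single}, and their total size is $|A_1|+|A_2|+|P|+|Q|$.

\smallskip
By Theorem~\ref{thm:partition}, $B_1\cup B_2$ splits into independent sets $B_1'\supseteq A_1$ and $B_2'\supseteq A_2$. Their sizes add up to $2r(E)$, so both are bases. Hence the set $U=B_1\Delta B_1'=B_2\Delta B_2'$ of elements that changed sides is exchangeable, and $t\in U\subseteq X\cup Y$ by the choice of $A_1$ and $A_2$.
\end{proof}

\subsection{Finding an exchangeable set}\label{sec:finding}

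\exchangethm*

\begin{proof}
Write $B_2\cap S=\{y_1,\ldots,y_s\}$ and $D_0=B_2$. For $j=1,\ldots,s$, apply Lemma~\ref{lem:sym} to the original basis $B_1$, the current basis $D_{j-1}$, and $y_j\in D_{j-1}\setminus B_1$. This gives $x_j\in B_1\setminus D_{j-1}$ such that
\[
B_1-x_j+y_j\qquad\text{and}\qquad D_j:=D_{j-1}-y_j+x_j
\]
are bases. The elements $x_j$ are distinct, since $D_{j-1}$ contains $x_1,\ldots,x_{j-1}$. As $s>|B_1\cap S|$, they cannot all lie in $S$. Let $t=x_m$ be the first one that does not.

The sets $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_m\}$ satisfy the hypotheses of Lemma~\ref{lem:key}, because $(B_2\setminus Y)\cup X=D_m$. We obtain an exchangeable set $U$ with $t\in U\subseteq X\cup Y\subseteq S+t$, as required. Each $x_j$ is found by trying the elements of $B_1$, and $U$ is found by one run of the matroid partition algorithm.
\end{proof}

What remains is the rebalancing argument of \cite{ALRV}.

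\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the matroid partition algorithm on $k$ copies of $\M$ to split $E$ into independent sets $B_1,\ldots,B_k$. They are bases, since $|E|=k\,r(E)$. While some pair has $|B_i\cap S|\le|B_j\cap S|-2$, use Theorem~\ref{thm:exchange} to find a $(t,S)$-exchangeable set $U$ with $t\in B_i\setminus S$, and replace $B_i,B_j$ by $B_i\Delta U,B_j\Delta U$.

The only element outside $S$ that moves is $t$, and the bases keep their size. Thus $|B_i\cap S|$ rises by one and $|B_j\cap S|$ falls by one. The nonnegative integer $\sum_{h\in[k]}|B_h\cap S|^2$ therefore decreases, so there are at most $|S|^2$ iterations. At the end, the $k$ numbers $|B_h\cap S|$ sum to $|S|$ and differ by at most one, so each equals $\lfloor|S|/k\rfloor$ or $\lceil|S|/k\rceil$.
\end{proof}

\appendix
\section{Proofs of the Two Classical Results}\label{sec:classical}
Both arguments below are standard.

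\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $C$ be the unique circuit in $B+y$. The element $y$ is spanned by $C-y$ but not by $D-y$, so some $x\in C-y$ is not spanned by $D-y$. Then $x\in B\setminus D$ and $D-y+x$ is a basis. Since $x\in C$, the set $B-x+y$ contains no circuit and is a basis as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
We use induction on $|W|$. If $W=\emptyset$, then \eqref{eq:rank} says that $A_1$ and $A_2$ are independent. Otherwise pick $e\in W$. It suffices to show that $e$ can be moved from $W$ to $A_1$ or to $A_2$ while preserving \eqref{eq:rank}. If both moves fail, then, with $a=|A_1|+|A_2|$, there are $Z_1,Z_2\subseteq W-e$ such that
\begin{align*}
r((A_1\cup Z_1)+e)+r(A_2\cup Z_1)&\le a+|Z_1|\,,\\
r(A_1\cup Z_2)+r((A_2\cup Z_2)+e)&\le a+|Z_2|\,.
\end{align*}
Put $Z^+=(Z_1\cup Z_2)+e$ and $Z^-=Z_1\cap Z_2$. Adding the two inequalities, and then using submodularity and \eqref{eq:rank}, gives
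\[
2a+|Z_1|+|Z_2|\ \ge\ \sum_{i=1}^2\bigl(r(A_i\cup Z^+)+r(A_i\cup Z^-)\bigr)\ \ge\ 2a+|Z^+|+|Z^-|\,.
\]
This is impossible, as $|Z^+|+|Z^-|=|Z_1|+|Z_2|+1$.
\end{proof}

\end{document}
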